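# Reducible spectral curves of tori and terminating Laplace sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bohle and Taimanov proved that minimal tori with planar ends have reducible spectral curves. We characterize all conformally immersed tori, and all smooth doubly periodic Dirac potentials, with reducible spectral curve. Reducibility is equivalent to the termination of the Laplace sequence, and also to equality in the quaternionic Plücker estimate. Minimal tori with planar ends have Laplace length one, and we construct tori of arbitrarily large finite length. We also answer a question of Bohle and Taimanov in the negative: in every conformal class there are minimal tori with planar ends whose spectral curves are not KdV curves and have components of any prescribed genus $g\ge4$.

## 1. Introduction

Let $T=\mathbb C/\Gamma$, $z=x+iy$ and $q\in C^\infty(T,\mathbb C)$. A *solution* is a smooth map $\psi:\mathbb C\to\mathbb C^2$ with
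$$\bar\partial\psi_1=\bar q\,\psi_2,\qquad \partial\psi_2=-q\,\psi_1. \tag{1}$$
The antilinear map $J\psi=(-\bar\psi_2,\bar\psi_1)$ preserves solutions, and $J^2=-1$. A function has *multiplier* $h\in\operatorname{Hom}(\Gamma,\mathbb C^*)$ if translation by $\gamma\in\Gamma$ multiplies it by $h(\gamma)$.

The multipliers of nonzero solutions form an analytic curve $\operatorname{Spec}(q)$. Its normalization $\Sigma$ is the *spectral curve*, called *reducible* if it is disconnected. The spectral curve of a conformal immersion $f:T\to S^3$ is that of the potential in its Weierstrass representation [T1].

### Previous results

Bohle and Taimanov [BT1] proved that every Euclidean minimal torus with planar ends has a reducible spectral curve. By Bohle [B], no other Willmore torus in $S^3$ has this property. For minimal tori, the components are Calogero–Moser curves with zero momenta [BT2].

It is also shown in [BT1] that the components of any reducible spectral curve belong to elliptic KP solitons. In the examples computed there they are KdV curves of genus one. Appendix B of [BT1] asks whether, for tori in $S^3$, they are always KdV curves.

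I know of no earlier answer to this question, and of no earlier characterization of the tori with reducible spectral curve that does not assume the Willmore equation.

### New results

Define $\Delta_k=\Delta_k[q]$ by $\Delta_0=1$, $\Delta_1=q$ and
$$\Delta_{k+1}\Delta_{k-1}=\Delta_k\,\partial\bar\partial\Delta_k-\partial\Delta_k\,\bar\partial\Delta_k+|q|^2\Delta_k^2. \tag{2}$$
By Lemma 1, these are universal polynomials in $q$, $\bar q$ and their derivatives. The quotients $\Delta_{k+1}\Delta_{k-1}/\Delta_k^2$ are the classical Laplace invariants of (1). The *Laplace length* of $q$ is the least $N$ with $\Delta_{N+1}\equiv0$, or $\infty$ if there is none.

A *linear system* is a finite-dimensional complex space $\mathcal H\ne0$ of solutions that is invariant under $J$ and under translation by $\Gamma$. If $\dim_{\mathbb C}\mathcal H=2N$, then its nonzero elements have $N$ possible vanishing orders $n_0<\dots<n_{N-1}$ at a point $p$. Put
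$$\operatorname{ord}_p\mathcal H=\sum_j(n_j-j),\qquad \operatorname{ord}\mathcal H=\sum_{p\in T}\operatorname{ord}_p\mathcal H .$$
The Plücker estimate [FLPP, BLPP] states that $\int_T|q|^2\,dx\,dy\ge\pi\operatorname{ord}\mathcal H$.

**Theorem A.** *For a smooth potential $q\not\equiv0$ on $T$ the following are equivalent.*

* (a) *The spectral curve is reducible.*
* (b) *The Laplace length is finite.*
* (c) *Some linear system satisfies $\int_T|q|^2\,dx\,dy=\pi\operatorname{ord}\mathcal H$.*

*In this case $q$ is real analytic, and its Laplace length is the least value of $\frac12\dim_{\mathbb C}\mathcal H$ in* (c).

Let $f:T\to S^3$ be a conformal immersion with metric $e^{2\omega}|dz|^2$, and put $\kappa=e^{-\omega}\,\mathrm{II}(\partial,\partial)$. This function is unchanged by conformal changes of the ambient metric. Let $N(f)$ be its Laplace length.

**Theorem B.** *A conformal immersion $f:T\to S^3$ has reducible spectral curve if and only if $N(f)<\infty$. Such an immersion is real analytic, and its Willmore energy lies in $4\pi\mathbb Z$. Minimal tori with planar ends and Bryant tori with smooth ends have $N(f)=1$.*

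Here a Bryant torus with smooth ends is an immersed torus that, away from finitely many points, has constant mean curvature one in the Poincaré ball [BP]. The theorem of [BT1] is thus part of the case $N=1$. Theorem B also shows that, for a real analytic torus, reducibility is decided by an arbitrarily small piece of the surface.

A KdV spectral curve carries a meromorphic function whose only pole is a double pole at its puncture. We call a once-punctured compact Riemann surface *non-KdV* if it has no such function.

**Theorem C.** *Let $m\ge1$ and $g\ge4m$. Every conformal torus has a conformal immersion $f$ into $S^3$ with $N(f)\ge m-1$ whose spectral curve consists of two non-KdV components of genus $g$. For $m=1$ one can take $f$ to be Euclidean minimal with planar ends.*

So the question of [BT1] has a negative answer, even for minimal tori. For $m\ge3$ we obtain tori with reducible spectral curve that are neither Willmore tori nor Bryant tori.

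**Related work and sources of ideas.** Determinant formulas for Laplace sequences go back to Darboux [D]. Novikov and Veselov [NV] related *periodic* Laplace sequences to finite-gap operators. Bohle and Peters [BP, Theorem 11] proved Plücker equality for compact Bryant surfaces with smooth ends. I do not claim the integrality of the energy as new; compare the residue formula in [BPP] and Schmidt's study of Fermi curves [S].

The eigenvalue argument in Section 5 was suggested by the description of Calogero–Moser systems in [BN]. Section 7 uses Krichever's ansatz [K], tangential polynomials in the sense of Treibich and Verdier [TV], and a matrix form of the Moutard transformation [T2]. The zero-momentum curves also occur in the CKP hierarchy [KZ].

## 2. Preliminaries

We use the following results of Bohle, Pedit and Pinkall [BPP, Sections 2, 4 and 5].

**(S1)** The set $\operatorname{Spec}(q)$ is an analytic curve, and complex conjugation lifts to an involution $\rho$ of $\Sigma$. There is a line bundle $\mathcal L\to\Sigma$ of solutions, holomorphic in the $C^\infty$ topology, with $J\mathcal L_s=\mathcal L_{\rho(s)}$. Elements of $\mathcal L_s$ have the multiplier belonging to $s$. Outside a discrete set, $\mathcal L_s$ is the whole space of solutions with that multiplier.

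**(S2)** Either $\Sigma$ is connected and of infinite genus, or it is a compact surface with two punctures. In the second case $\rho$ interchanges the punctures, and each component contains at least one of them. A neighbourhood of one puncture is then parametrized by $|a|>R$, with multipliers
$$h(\gamma)=e^{a\gamma+b(a)\bar\gamma},$$
where $b$ is holomorphic and $b(a)\to0$ as $a\to\infty$.

Let $\Lambda$ be the lattice of those $\beta$ for which $e_\beta=e^{\bar\beta z-\beta\bar z}$ is $\Gamma$-periodic. On $C^\infty(T)$, the operator $\bar\partial+b$ is invertible for $b\notin\Lambda$, and $\partial+a$ is invertible for $a\notin\bar\Lambda$.

### A connection on jets

Consider sequences $u=(u_0,u_1,\dots)$ of smooth functions. Write $[\phi]=(\bar\partial^j\phi)_{j\ge0}$ and $c=[q]$. Define a matrix $B$ by
$$B_{0l}=0,\qquad B_{j+1,l}=\bar\partial B_{jl}+B_{j,l-1}+\delta_{l0}\,\bar q\,c_j\qquad(B_{j,-1}=0).$$
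It is strictly lower triangular, with $B_{j,j-1}=|q|^2$ for $j\ge1$. Put
$$\nabla'u=\partial u+Bu,\qquad(\nabla''u)_j=\bar\partial u_j-u_{j+1}.$$
Then $\nabla''u=0$ if and only if $u=[u_0]$. The recursion for $B$ gives
$$(\nabla'u)_0=\partial u_0,\qquad \nabla'\nabla''u-\nabla''\nabla'u=\bar q\,u_0\,c. \tag{3}$$

If $\psi$ is a solution, then $u=[\psi_2]$ and $v=[\bar\psi_1]$ satisfy
$$\nabla''u=\nabla''v=0,\qquad\nabla'u=-\bar v_0\,c,\qquad\nabla'v=\bar u_0\,c. \tag{4}$$
Indeed, by (1) and (3), the sequence $\nabla'u+\psi_1c$ has vanishing zeroth entry and is killed by $\nabla''$, so it is zero. The last equation follows because $J$ acts by $(u,v)\mapsto(v,-u)$. Conversely, (4) implies that $(\bar v_0,u_0)$ is a solution.

Put $c^i=(\nabla')^ic$. By (3) and induction,
$$\nabla''c^i\in\operatorname{span}_{C^\infty}(c^0,\dots,c^{i-1}). \tag{5}$$

**Lemma 1.** *The determinants $\Delta_k=\det(c^i_j)_{0\le i,j<k}$ satisfy (2). Moreover, $\Delta_k[\bar q]=\overline{\Delta_k[q]}$.*

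*Proof.* We have $\partial c^i_j=c^{i+1}_j-\sum_{l<j}B_{jl}c^i_l$. By (5), also $\bar\partial c^i_j=c^i_{j+1}+\sum_{l<i}C_{il}c^l_j$ for some functions $C_{il}$. Let $M(i,j)$ be the minor with rows $0,\dots,k-2,i$ and columns $0,\dots,k-2,j$. Differentiation gives
$$\partial\Delta_k=M(k,k-1),\quad\bar\partial\Delta_k=M(k-1,k),\quad\partial\bar\partial\Delta_k=M(k,k)-|q|^2\Delta_k.$$
Thus (2) is the Desnanot–Jacobi identity.

Each $\Delta_k$ is a nonzero differential polynomial, since formally setting $\bar q=0$ gives $\det(\partial^i\bar\partial^jq)$. Hence (2) determines these polynomials. The last assertion follows by conjugating (2). ∎

## 3. Theorem A: (a) implies (b)

Assume that $\Sigma$ is reducible. Let $\Sigma'$ be the component containing the puncture described in (S2), and put $t=1/a$. The next lemma is in the spirit of the asymptotic analysis in [BPP].

**Lemma 2.** *Near the puncture, $\mathcal L$ is spanned by $e^{az+b\bar z}\varphi(z,t)$, where $t\mapsto\varphi(\cdot,t)\in C^\infty(T,\mathbb C^2)$ is holomorphic near $0$ and $\varphi(\cdot,0)=(1,0)$.*

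*Proof.* For a periodic $\varphi$, the equations are
$$(\bar\partial+b)\varphi_1=\bar q\varphi_2,\qquad(\partial+a)\varphi_2=-q\varphi_1 .$$
Let $\delta$ be one third of the minimal distance in $\Lambda$, and take $|a|$ so large that $|b|<\delta$. Write $\langle\cdot\rangle$ for the mean over $T$, and put $\xi=\langle\varphi_1\rangle$. Let $G_1$ invert $\bar\partial+b$ on the nonconstant Fourier modes and kill the constants. It is uniformly bounded from $L^2$ to $W^{1,2}$.

There are two cases.

1. If $\operatorname{dist}(a,\bar\Lambda)\ge\delta$, put $G_2=(\partial+a)^{-1}$ and $e=0$.
2. If $|a-a_0|\le\delta$ with $a_0\in\bar\Lambda$, let $e$ be the mode $e_\beta$ killed by $\partial+a_0$. Let $G_2$ kill $e$ and invert $\partial+a$ on the other modes.

In both cases the norm of $G_2:W^{1,2}\to L^2$ is $O(1/|a|)$, because $|a+\bar\beta|(1+|\beta|)\ge\mathrm{const}\cdot|a|$ when $|a+\bar\beta|\ge\delta$. With $\eta=\langle\bar e\varphi_2\rangle$ we get
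$$\varphi_2=\eta e-G_2(q\varphi_1),\qquad(1+G_1\bar qG_2q)\varphi_1=\xi+\eta\,G_1(\bar qe).$$
The operator $G_1\bar qG_2q$ has norm $O(1/|a|)$ on $W^{1,2}$. So for large $a$ the pair $(\xi,\eta)$ determines $\varphi$.

In case 1 it follows that $\xi\neq0$ for every nonzero solution. The solution with $\xi=1$ tends to $(1,0)$ in $L^2$ as $a\to\infty$.

In case 2 there is the further equation $(a-a_0)\eta=-\langle\bar eq\varphi_1\rangle$. Its right side is $O(|a_0|^{-1}\|\varphi_1\|_{W^{1,2}})$, so it takes the form
$$\epsilon_1(a)\,\xi+(a-a_0+\epsilon_2(a))\,\eta=0, \tag{6}$$
with $\epsilon_1,\epsilon_2$ holomorphic and $O(1/|a_0|)$. By Rouché's theorem, the coefficient of $\eta$ has exactly one zero in the disc, and this zero is simple.

By Brouwer's theorem, the disc contains a point $a_*$ with $a_*=a_0+\overline{b(a_*)}$. The multiplier at $a_*$ is real. Its solution space is therefore nonzero and $J$-invariant, and so has dimension at least two. Thus every pair $(\xi,\eta)$ occurs at $a_*$, and both coefficients in (6) vanish there.

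Dividing (6) by $a-a_*$, we find that on $\mathcal L$ the number $\eta$ is a holomorphic multiple of $\xi$ throughout the disc. Hence $\xi\ne0$ on nonzero elements of $\mathcal L$ in case 2 as well.

The section normalized by $\xi=1$ is therefore holomorphic for all large $a$. By case 1 and the maximum principle on the discs, it tends to $(1,0)$ in $L^2$. So the singularity at $t=0$ is removable. Cauchy's formula shows that the extension is holomorphic with values in $C^\infty$. ∎

For $z_0\in\mathbb C$, the evaluation $\psi\mapsto\psi_1(z_0)$ is a holomorphic section of $\mathcal L^*$ over $\Sigma'$. By Lemma 2, its zeros lie in a compact set independent of $z_0$. By the argument principle, their number $d$ is independent of $z_0$.

Put $Y=[\psi_2]/\psi_1$ for $\psi\in\mathcal L$. Each entry $Y_j(z_0)$ is a meromorphic function on $\Sigma'$, with poles bounded by those $d$ zeros. Near the puncture it equals $(\bar\partial+b)^j\varphi_2/\varphi_1$, so it vanishes at the puncture. Since $\Sigma'$ has no other puncture, such functions are determined by their principal parts and span a space of dimension at most $d$. Hence there is a nontrivial relation
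$$\sum_{j=0}^d r_jY_j(z_0)\equiv0\quad\text{on }\Sigma',\qquad r_j\in\mathbb C. \tag{7}$$

By (4),
$$\nabla'Y+(t^{-1}+\partial\varphi_1/\varphi_1)\,Y=-c .$$
Expand $Y=\sum_{i\ge0}t^{i+1}Y^{(i)}$. By induction, $Y^{(i)}$ equals $(-1)^{i+1}c^i$ plus a combination of $c^0,\dots,c^{i-1}$. So (7) gives $\sum_{j\le d}r_jc^i_j(z_0)=0$ for every $i$. Thus $\Delta_{d+1}(z_0)=0$ for every $z_0$, which proves (b).

## 4. Theorem A: (c) implies (b)

We go through the proof of the Plücker formula in order to extract its equality case. Let $\mathcal H$ be a linear system of dimension $2N$. In the notation of (4), the quantities $u_j=\bar\partial^j\psi_2$ and $\bar v_j=\partial^j\psi_1$, for $j<N$, are $2N$ linear forms on $\mathcal H$ depending on $z$. Let $w(z)$ be their determinant.

A nonzero solution vanishes to finite order at each point (Carleman's theorem; see [FLPP]). By (1), its leading Taylor term at $p=0$ has the form $(Az^n,A'\bar z^n)$. So $\mathcal H$ has a basis $\psi^j,J\psi^j$ with $\psi^j=(z^{n_j},0)+O(|z|^{n_j+1})$. The leading term of $w$ is then the squared modulus of the Wronskian of the monomials $z^{n_j}$, up to a constant. Thus
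$$w=C|z-p|^{2\operatorname{ord}_p\mathcal H}+O\big(|z-p|^{2\operatorname{ord}_p\mathcal H+1}\big),\qquad C\ne0. \tag{8}$$

Where $w\neq0$, there are unique functions $a_j,b_j$ such that, on $\mathcal H$,
$$u_N=\sum_{j<N}(a_ju_j+b_j\bar v_j),\qquad \bar v_N=\sum_{j<N}(\bar a_j\bar v_j-\bar b_ju_j). \tag{9}$$
The second relation follows from the first by applying $J$. From (4) and (9) we get $\bar\partial w=a_{N-1}w$.

For an arbitrary sequence $y$, put
$$\lambda(y)=y_N-\sum_{j<N}a_jy_j,\qquad\lambda'(y)=\partial(\lambda(y))-\lambda(\nabla'y).$$
Then $\lambda'(y)$ is a linear combination of $y_0,\dots,y_{N-1}$, in which $y_{N-1}$ has coefficient $-\partial a_{N-1}-|q|^2$. Applying $\partial$ to the first relation in (9) gives
$$\lambda'(u)-\lambda(c)\,\bar v_0=\sum_{j<N}\big((\partial b_j)\bar v_j+b_j\bar v_{j+1}\big)\quad\text{on }\mathcal H. \tag{10}$$
Substitute for $\bar v_N$ and compare the coefficients of $u_{N-1}$. The result is
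$$\partial\bar\partial\log|w|=|b_{N-1}|^2-|q|^2 .$$
Translations in $\Gamma$ multiply $w$ by constants, so $d\log|w|$ is periodic. Stokes' theorem and the Taylor expansion (8) now give
$$\int_T|q|^2\,dx\,dy=\pi\operatorname{ord}\mathcal H+\int_T|b_{N-1}|^2\,dx\,dy .$$

If (c) holds, then $b_{N-1}\equiv0$. Equation (10) gives $b_{j-1}=-\partial b_j$ for $1\le j<N$, so all $b_j$ vanish. It then gives $\lambda'=0$ and $\lambda(c)=0$. Hence $\lambda(c^i)=0$ for all $i$. So $\Delta_{N+1}$ vanishes where $w\ne0$, and by continuity everywhere. The Laplace length is therefore at most $N$.

## 5. Theorem A: consequences of (b)

Let $N\ge1$ be the Laplace length, and let $Z\subset T$ be the zero set of $\Delta_N\not\equiv0$.

**Proposition 3.** *The set $Z$ is finite. The span of $c^0,\dots,c^{N-1}$ over $T\setminus Z$ extends to a smooth rank $N$ bundle $E$ of sequences over $T$. It is preserved by $\nabla'$ and $\nabla''$, and*
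$$\deg E=\frac1\pi\int_T|q|^2\,dx\,dy>0 .$$

*Proof.* **Step 1: the zeros.** Choose a smooth real function $\phi$ on $\mathbb C$ with $\partial\bar\partial\phi=|q|^2$. By (2), the function $\log|\Delta_N|+\phi$ is harmonic wherever it is finite. It is upper semicontinuous, hence subharmonic, and it is not identically $-\infty$.

Near a zero $p$ it is at most $\log|z-p|+O(1)$, so its Riesz measure has mass at least one at $p$. The Riesz measure is locally finite, so $Z$ is finite. Near $p\in Z$ the measure is a point mass $\nu_p$, and hence $|\Delta_N|\asymp|z-p|^{\nu_p}$.

**Step 2: invariance away from $Z$.** Let $E$ be the span over $T\setminus Z$. Its elements are determined by their first $N$ entries, which are arbitrary. By (5), $\nabla''$ preserves $E$.

Subtract a section of $E$ from $c^N$ to obtain a sequence $r$ with $r_0=\dots=r_{N-1}=0$. Then $r_N=\Delta_{N+1}/\Delta_N=0$. By (5), $\nabla''r$ lies in $E$, and its first $N$ entries vanish. So $\nabla''r=0$, whence $r=[r_0]=0$. Thus $c^N\in E$, and $\nabla'$ preserves $E$.

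**Step 3: extension over $Z$.** For $M\ge N$, let $E_M\subset\mathbb C^M$ be the truncation of $E$ to the first $M$ entries. Since $B$ is strictly lower triangular, $\nabla'$ acts on the trivial bundle $\mathbb C^M$. Near $p\in Z$ this bundle has a lower unitriangular frame killed by $\nabla'$, found by solving $\partial$-equations successively.

In this frame $E_M$ is the graph of a matrix function over the first $N$ coordinates. The matrix is antiholomorphic by Step 2, and is $O(|\Delta_N|^{-1})$ by Cramer's rule. By Step 1 it is antimeromorphic at $p$. Therefore $E_M$ extends over $p$ as an antiholomorphic subbundle.

The truncation maps $E_{M+1}\to E_M$ are antiholomorphic and are invertible off $Z$. So the vanishing order of $\det(E_M\to\mathbb C^N)$ at $p$ is nondecreasing in $M$. It is at most $\nu_p$, since the $c^i$ give smooth sections of $E_M$ whose images in $\mathbb C^N$ have determinant $\Delta_N$. Hence the order stabilizes at some value $d_p$.

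For large $M$, all the maps $E_{M+1}\to E_M$ are thus isomorphisms over $T$. This defines $E$. Its smooth sections are exactly the smooth sequences that lie in $E$ away from $Z$, so they are preserved by $\nabla'$ and $\nabla''$.

**Step 4: the degree.** By (3), the curvature of the connection $\nabla'dz+\nabla''d\bar z$ on $E$ has trace $|q|^2dz\wedge d\bar z$. The Chern–Weil formula gives the degree. ∎

**Proof of (c).** Let $\mathcal K$ be the space of solutions for which $[\psi_2]$ is a section of $E$, and put $\mathcal H=\mathcal K\cap J\mathcal K$. By (4), $\mathcal H$ is the space of parallel sections over $\mathbb C$ of the following connection on $E\oplus\bar E$:
$$D'(u,\bar v)=(\nabla'u+\bar v_0c,\ \overline{\nabla''v}),\qquad D''(u,\bar v)=(\nabla''u,\ \overline{\nabla'v}-u_0\bar c).$$
The components of $[D',D''](u,\bar v)$ are $[\nabla',\nabla'']u-\bar qu_0c$ and the conjugate of $\bar qv_0c-[\nabla',\nabla'']v$. Both vanish by (3). So the connection is flat, and $\mathcal H$ is a linear system of dimension $2N$.

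A basis of $\mathcal H$ is a frame of $E\oplus\bar E$. Hence $w$ has no zeros off $Z$, and $|w|\asymp|z-p|^{2d_p}$ near $p\in Z$. By (8), $\operatorname{ord}\mathcal H=\sum d_p$.

The section $\det(E\to\mathbb C^N)$ of $\det E^*$ is antiholomorphic, so its zeros have indices $-d_p$. Therefore $\sum d_p=\deg E$, and (c) follows. Together with Section 4, this also proves the statement about the least dimension.

**Proof of (a).** Fix $b\notin\Lambda$, and let $V_b$ be the kernel of $\nabla''+b$ on sections of $E$ over $T$. By Riemann–Roch, $0<\deg E\le\dim V_b<\infty$. For $u\in V_b$ put
$$\varphi_u=(\bar\partial+b)^{-1}(\bar qu_0),\qquad L_bu=\nabla'u+\varphi_uc .$$
By (3), $(\nabla''+b)L_bu=-\bar qu_0c+\bar qu_0c=0$. So $L_b$ is an endomorphism of $V_b$.

Choose an eigenvector, $L_bu=-au$. Then $\psi=e^{az+b\bar z}(\varphi_u,u_0)$ solves (1), and $[\psi_2]=e^{az+b\bar z}u$. So $\psi$ is a nonzero element of $\mathcal K$ with multiplier $e^{a\gamma+b\bar\gamma}$.

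This multiplier determines $b$ modulo $\Lambda$. By (S1), the set of $s\in\Sigma$ with $\mathcal L_s\subset\mathcal K$ is therefore uncountable. It is an analytic subset, because $\mathcal K$ is cut out by continuous linear functionals.

If $\Sigma$ were connected, this subset would be all of $\Sigma$. Since $J\mathcal L_s=\mathcal L_{\rho(s)}$, every $\mathcal L_s$ would then lie in the finite-dimensional space $\mathcal H$. This is impossible, because nonzero solutions with distinct multipliers are linearly independent. So $\Sigma$ is reducible.

**Analyticity.** Choose a local frame of $E$ killed by $\nabla''$. In this frame $c$ is a holomorphic column vector, $\nabla'=\partial+A$, and $u_0=\varepsilon u$ for a row vector $\varepsilon$. Then $q=\varepsilon c$, and (3) becomes
$$\partial\varepsilon=\varepsilon A,\qquad\bar\partial A=-\overline{\varepsilon c}\;c\,\varepsilon .$$
This is a real analytic semilinear elliptic system for $(\varepsilon,A)$. Smooth solutions of such systems are real analytic [M]. So $q$ is real analytic, and Theorem A is proved. ∎

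We record one more consequence of (b) for use in Section 7.

**Lemma 4.** *On a disc avoiding $Z$ there is an operator $R=\bar\partial^N-\sum_{j<N}a_j\bar\partial^j$ such that $\partial R\psi_2=0$ for every solution on the disc. The solutions with $R\psi_2=R\bar\psi_1=0$ form a space of dimension at most $2N$.*

*Proof.* Choose the $a_j$ so that $\lambda(y)=y_N-\sum_{j<N} a_jy_j$ vanishes on $E$. The form $\lambda'$ defined in Section 4 vanishes on $E$ and involves only $y_0,\dots,y_{N-1}$. So $\lambda'=0$, and $\partial R\psi_2=\lambda(-\psi_1c)=0$.

If $R\psi_2=R\bar\psi_1=0$, then by (4) all first derivatives of the $2N$ functions $u_j,\bar v_j$ with $j<N$ are fixed linear combinations of these functions. So their values at one point determine $\psi$. ∎

## 6. Proof of Theorem B

We recall the Weierstrass representation in the form needed here and in Section 7. Identify $\psi$ with the quaternion $\psi_1+\mathbf j\psi_2$. Complex scalars then act from the right, and $J\psi=\psi\mathbf j$. Put $\theta=\mathbf k\,dz$. For a real potential $U$, equation (1) reads
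$$\theta\wedge d\psi=-2U\psi\,dx\wedge dy .$$

After a Möbius transformation, $f$ takes values in $\mathbb R^3=\operatorname{Im}\mathbb H$. Then $df=\bar\psi^0\theta\psi^0$ for a nowhere vanishing $\psi^0$, which is periodic up to sign. The identity
$$d(\bar\phi\,\theta\,\psi)=\overline{(\theta\wedge d\phi)}\,\psi-\bar\phi\,(\theta\wedge d\psi)$$
shows that $\psi^0$ solves (1) for a real periodic potential $U$. It also shows that
$$\psi\text{ solves (1) with potential }U\iff\bar\psi^0\theta\psi\text{ is closed}. \tag{11}$$
The spectral curve of $f$ is that of $U$.

With a suitable choice of unit normal, the Gauss–Weingarten equations (see [T1]) say that $S\psi^0=0$, where
$$S\psi=\big(\partial\psi_1-\omega_z\psi_1+\kappa\psi_2,\ \ \bar\partial\psi_2-\omega_{\bar z}\psi_2-\bar\kappa\psi_1\big).$$
The operator $S$ commutes with $J$. For a solution $\psi$ with potential $U$, equation (1) reduces both
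$$\bar\partial(S\psi)_1-\kappa(S\psi)_2\quad\text{and}\quad\partial(S\psi)_2+\bar\kappa(S\psi)_1$$
to linear combinations of $\psi_1,\psi_2$ with coefficients independent of $\psi$. These combinations vanish for the pointwise independent solutions $\psi^0$ and $J\psi^0$, so they vanish identically.

Thus $S$ maps solutions for $U$ to solutions for $\bar\kappa$, and it preserves multipliers. A solution in its kernel is determined by its value at one point, so the kernel is $\psi^0\mathbb H$. All multipliers of $U$, with at most one exception, therefore lie in $\operatorname{Spec}(\bar\kappa)$. Taking closures gives $\operatorname{Spec}(U)\subset\operatorname{Spec}(\bar\kappa)$.

By (S2), conjugation permutes the irreducible components of $\operatorname{Spec}(\bar\kappa)$ transitively. It also preserves $\operatorname{Spec}(U)$. So the two spectra are equal.

A torus is not totally umbilic, so $\kappa\not\equiv0$. Theorem A and Lemma 1 now give the equivalence in Theorem B. In the reducible case $U$ is analytic, and hence so are $\psi^0$ and $f$. The Willmore energy is $4\int_TU^2\,dx\,dy$, which lies in $4\pi\mathbb Z$ by (c).

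Finally, suppose that on a dense open set $f$ has constant mean curvature $H$ in a space form of curvature $K_0$. There, with $\omega$ computed in that space form, the Codazzi equation says that $e^\omega\kappa$ is holomorphic. The Gauss equation says that $|\kappa|^2-\omega_{z\bar z}=\frac14(H^2+K_0)e^{2\omega}$. Hence
$$\Delta_2[\kappa]=\tfrac14(H^2+K_0)\,e^{2\omega}\kappa^2 .$$
This vanishes for $(H,K_0)=(0,0)$ and for $(H,K_0)=(1,-1)$. So $N(f)=1$ in both cases. ∎

## 7. Proof of Theorem C

We first find a non-KdV Calogero–Moser curve that passes through many multipliers of finite order. On a finite cover of $T$, the period conditions for the immersion then hold automatically.

### 7.1 The curves

Let $\sigma,\zeta$ be the Weierstrass functions of $\Gamma$, and let $\eta(\gamma)=\zeta(z+\gamma)-\zeta(z)$. By Legendre's relation, the map
$$(k,\alpha)\mapsto h,\qquad h(\gamma)=e^{k\gamma-\alpha\eta(\gamma)},$$
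is the universal covering of $\operatorname{Hom}(\Gamma,\mathbb C^*)$, with kernel $\{(\eta(\gamma),\gamma):\gamma\in\Gamma\}$. Put $\mu=k-\zeta(\alpha)$. The coordinates $(\mu,\alpha)$ identify the affine surface $\mathcal Y=\mathbb C\times(T\setminus0)$ with an open set of multipliers. This set contains all nontrivial unitary multipliers. Inversion of multipliers is $\iota(\mu,\alpha)=(-\mu,-\alpha)$.

Let $P=\{p_1,\dots,p_n\}\subset T$. Let $V_P(h)$ be the space of meromorphic functions with multiplier $h$ that are holomorphic off $P$ and have the form
$$\frac{\mathrm{const}}{z-p}+O(z-p)$$
at each $p\in P$. The constant may be zero.

The function $\Phi_\alpha(z)=\frac{\sigma(\alpha-z)}{\sigma(\alpha)\sigma(z)}e^{\zeta(\alpha)z}$ has the expansion $z^{-1}+O(z)$. For $h\in\mathcal Y$, Riemann–Roch shows that the functions $e^{\mu z}\Phi_\alpha(z-p_j)$ form a basis of the functions with multiplier $h$ and at most simple poles on $P$. As in [BT2], it follows that $V_P(h)\ne0$ exactly on the curve $C_P=\{F_P=0\}\subset\mathcal Y$, where
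$$F_P(\mu,\alpha)=\det(\mu I+L),\qquad L_{ii}=0,\quad L_{ij}=\Phi_\alpha(p_i-p_j)\quad(i\neq j).$$

Conjugation by a diagonal matrix removes the exponentials from $L$. So $F_P$ is meromorphic and periodic in $\alpha$ and the $p_j$, and is therefore an algebraic function of $(P,h)$. Expanding the determinant gives
$$\lim_{\epsilon\to0}\epsilon^2F_{P\cup\{p,\,p+\epsilon\}}=F_P\qquad(p\notin P). \tag{12}$$

Let $\mathcal T_n$ be the space of polynomials $F$ of degree at most $n$ in $\mu$ with the following properties:

* the coefficients are elliptic functions of $\alpha$, with poles only at $0$;
* $F\circ\iota=(-1)^nF$;
* $\alpha F(k-\zeta(\alpha),\alpha)$ is holomorphic at $\alpha=0$.

Denote the value of the last expression at $\alpha=0$ by $F^0(k)$.

We have $F_P\in\mathcal T_n$. The parity follows from $\Phi_{-\alpha}(-z)=-\Phi_\alpha(z)$. The last condition holds because, for fixed $k$, the conjugated matrix has a simple pole at $\alpha=0$ whose residue has all entries $-1$ and so has rank one.

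**Lemma 5.**

1. *Every monic $F\in\mathcal T_n$ of degree $n\ge1$ is irreducible over the field of elliptic functions.*
2. *We have $\dim\mathcal T_n=\lfloor n/2\rfloor+1$, and the classes $[F_P]$ contain a nonempty Zariski open subset of $\mathbb P(\mathcal T_n)$.*
3. *For $n\ge2$ and general $F\in\mathcal T_n$, the closure of $\{F=0\}$ in $\operatorname{Hom}(\Gamma,\mathbb C^*)$ is a smooth, once-punctured, non-KdV curve of genus $n$. The function $\alpha$ is a local coordinate at its puncture.*

*Proof.* We use repeatedly that an elliptic function with at most one simple pole is constant.

(1) The coefficient of $k^{n-1}$ in $F$ is $f_1-n\zeta(\alpha)$, where $f_1$ is the coefficient of $\mu^{n-1}$. So $f_1$ is constant, and $F^0=-nk^{n-1}+\cdots$. As $\alpha\to0$, therefore, $n-1$ of the roots $k$ stay bounded, and the remaining root is $n/\alpha+O(1)$.

If $F$ were reducible, it would have a monic factor of degree $d\ge1$ with only bounded roots $k$. The sum of the corresponding roots $\mu$ would be an elliptic function, holomorphic off $0$ and equal to $-d/\alpha+O(1)$ at $0$. This is impossible.

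(2) The leading coefficient of any nonzero $F\in\mathcal T_n$ is constant. By parity, its degree is congruent to $n$ modulo 2. Each such degree is attained by some $F_{P'}$, including $F_\emptyset=1$ for even $n$ and $F_{\{p\}}=\mu$ for odd $n$. This gives the dimension.

The Zariski closure of the set of classes $[F_P]$ is irreducible. By (12) and induction from $n=0,1$, it contains the hyperplane $\mathbb P(\mathcal T_{n-2})$. It is not contained in that hyperplane, so it is the whole space. Chevalley's theorem gives the open subset.

(3) For even $n$, the system $\mathcal T_n$ has no base points in $\mathcal Y$, since it contains $1$. For odd $n$, its base points lie in the finite set $\{\mu=0\}\cap C_P$, and the member $\mu$ has nonzero differential there. By Bertini's theorem, the general member is smooth in $\mathcal Y$.

By the proofs of (1) and (2), $F^0$ ranges over all polynomials of degree at most $n-1$ with the parity of $n-1$. So in general it has $n-1$ simple roots. The closure of $\{F=0\}$ is then smooth. Adding one point $\infty$, for the unbounded root, gives a compact connected $n$-sheeted cover of $T$ that is unramified over $0$.

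The discriminant of $F$ has a pole of order $2(n-1)$ at $0$, and hence $2(n-1)$ zeros. As the curve is smooth, this is the total ramification. By Riemann–Hurwitz, the genus is $n$.

Suppose that some meromorphic function had a double pole at $\infty$ and no other pole. The corresponding hyperelliptic involution would fix $\infty$ and send the holomorphic form $d\alpha$ to $-d\alpha$. It would thus agree with $\iota$ near $\infty$, and hence everywhere. But it has $2n+2\ge6$ fixed points, whereas $\iota$ can fix only $\infty$ and the four multipliers with $h^2=1$. This is a contradiction. ∎

**Lemma 6.** *Let $g\ge4$ and $r=\lfloor g/2\rfloor$. There are a set $P$ of $g$ points, distinct multipliers $h_1,\dots,h_r$ of finite order, and nonzero functions $s_i\in V_P(h_i)$, such that:*

* *$F_P$ satisfies the conclusion of Lemma 5(3);*
* *$h_ih_j\ne1$ for all $i,j$;*
* *$s_1$ has a pole at every point of $P$, and $s_1,s_2$ have no common zero.*

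*Proof.* Let $\mathcal U\subset\mathbb P(\mathcal T_g)$ be a nonempty Zariski open set of classes $[F_P]$ that satisfy Lemma 5(3). Let $\mathcal X$ be the set of tuples $(P,h_1,\dots,h_r)$ with $[F_P]\in\mathcal U$ and $h_i\in C_P$, subject to:

* (i) $F_{P\setminus\{p\}}(h_1)\ne0$ for all $p\in P$;
* (ii) no $x\in T\setminus P$ satisfies $F_{P\cup\{x\}}(h_1)=F_{P\cup\{x\}}(h_2)=0$.

This set is constructible.

Fix $P$. By Lemma 5(1), each $F_{P\setminus\{p\}}$ and each $F_{P\cup\{x\}}$ has only finitely many zeros on $C_P$. So (i) excludes finitely many $h_1$. For any other $h_1$, the elliptic function $x\mapsto F_{P\cup\{x\}}(h_1)$ is nonzero by (12), and so has finitely many zeros. Thus (ii) excludes finitely many $h_2$. The fibre of $\mathcal X$ over $P$ is therefore dense in $C_P^r$.

The only elements of $\mathcal T_g$ that vanish on $C_P$ are the multiples of $F_P$. Since $\dim\mathcal T_g=r+1$, we can choose $r$ points of $C_P$ that impose independent conditions on $\mathcal T_g$. Every nearby $r$-tuple in $\mathcal Y^r$ lies on a nearby member of the system, which still belongs to $\mathcal U$. Hence the image of $\mathcal X$ in $\mathcal Y^r$ is Zariski dense. By Chevalley's theorem it contains a nonempty Zariski open set.

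Tuples of finite order are Zariski dense in $\mathcal Y^r$, because they are dense in the maximal totally real submanifold of unitary tuples. So $\mathcal X$ contains a point at which the $h_i$ have finite order, are distinct, and satisfy $h_i\ne\iota(h_j)$ for all $i,j$.

Choose nonzero $s_i\in V_P(h_i)$. If $s_1$ had no pole at $p\in P$, it would lie in $V_{P\setminus\{p\}}(h_1)$, contrary to (i). A common zero $x$ of $s_1$ and $s_2$ would give $s_i\in V_{P\cup\{x\}}(h_i)$ for $i=1,2$, contrary to (ii). ∎

### 7.2 The immersions

A meromorphic 1-form with no residues and with multiplier $h\ne1$ has a primitive with the same multiplier [BT1]. To see this, pick $\gamma$ with $h(\gamma)\neq1$. Exactly one primitive $I$ satisfies $I(z+\gamma)=h(\gamma)I(z)$. For any $\gamma'$, the function $h(\gamma')^{-1}I(z+\gamma')$ is such a primitive too, and so equals $I$.

Take the data of Lemma 6, and note that $r\ge2m$. Choose $\ell$ with $h_i^\ell=1$ for all $i$. The torus $T'=\mathbb C/\ell\Gamma$ is conformally equivalent to $T$. Let $P'\subset T'$ be the preimage of $P$.

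The $s_i$ are linearly independent functions on $T'$, since their multipliers on $\Gamma$ are distinct. Each form $s_is_j\,dz$ has no residues and has multiplier $h_ih_j\ne1$ on $\Gamma$. So all these forms are exact on $T'$.

Define a quaternionic row vector
$$X=(s_1+s_2\mathbf j,\ \dots,\ s_{2m-1}+s_{2m}\mathbf j),$$
and let $*$ denote the conjugate transpose. For complex functions $s,s'$ we have
$$\overline{(s+s'\mathbf j)}\;\theta=(\mathbf ks-\mathbf is')\,dz. \tag{13}$$
Hence $X^*\theta X=d\Omega$ for a skew-Hermitian quaternionic $m\times m$ matrix function $\Omega$ on $T'\setminus P'$. We may add any constant skew-Hermitian matrix to $\Omega$.

**Lemma 7.** *For a generic choice of this constant, $\Omega^{-1}$ and $\chi=X\Omega^{-1}$ extend smoothly to $T'$, and $\chi$ has no zeros.*

*Proof.* The skew-Hermitian matrices that kill a given quaternionic line have real codimension $4m-1$, and lines depend on $4m-4$ parameters. So the singular matrices have codimension at least three. Since $T'$ has dimension two, $\Omega$ is invertible on $T'\setminus P'$ for almost every constant. There $X\ne0$, by Lemma 6.

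Now let $z=0$ be a point of $P'$. The residue of $X$ is nonzero. After a constant change of basis of $\mathbb H^m$, we have
$$X=(z^{-1},0,\dots,0)+X',$$
where the entries of $X'$ have the form $s+s'\mathbf j$ with $s,s'$ holomorphic and vanishing at $0$. By (13), the function $\Omega_{11}+\mathbf kz^{-1}$ and all other entries of $\Omega$ are smooth at $0$.

Let $\Omega'$ be the lower right $(m-1)\times(m-1)$ block. For a generic constant, $\Omega'(0)$ is invertible. Put $A=\operatorname{diag}(z\mathbf k,1,\dots,1)$. Then $\Omega A$ and $XA$ are smooth, with
$$(\Omega A)(0)=\begin{pmatrix}1&*\\0&\Omega'(0)\end{pmatrix},\qquad(XA)(0)=(\mathbf k,0,\dots,0).$$
The lemma follows from $\Omega^{-1}=A(\Omega A)^{-1}$ and $\chi=(XA)(\Omega A)^{-1}$. ∎

Since $\chi^*=-\Omega^{-1}X^*$, we have $d(\Omega^{-1})=\chi^*\theta\chi$. For almost every $v\in\mathbb H^m$, the function $\psi^0=\chi v$ has no zeros, because vanishing at a given point is a condition of codimension four. Then
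$$f=v^*\Omega^{-1}v:T'\to\operatorname{Im}\mathbb H$$
satisfies $df=\bar\psi^0\theta\psi^0$, so it is a conformal immersion. Let $U$ be its potential. By (11), all entries of $\chi$ are solutions for $U$.

For $m=1$, take $v=1$. Then $\Omega$ is a conformal harmonic immersion of $T'\setminus P'$ into $\mathbb R^3$, and its inversion $f$ extends to an immersion of $T'$. So $f$ is a Euclidean minimal torus with planar ends.

### 7.3 The spectral curve

Let $\phi$ be a local holomorphic function, and let $I$ be a column vector with $dI=X^*\theta\phi$. Put $\tilde\phi=\phi-\chi I$. Then
$$\chi^*\theta\,\tilde\phi=-d(\Omega^{-1}I), \tag{14}$$
so $\tilde\phi$ is a solution for $U$, by (11).

Now take $0\neq\phi\in V_P(h)$, where $h\in C_P$ is nontrivial on $\ell\Gamma$. The forms $s_i\phi\,dz$ have no residues. By (13), we can therefore choose $I$ with multiplier $h|_{\ell\Gamma}$, and then $\tilde\phi$ has this multiplier too.

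The solution $\tilde\phi$ is nonzero. Otherwise (14) would make $\Omega^{-1}I$ a constant with nontrivial multiplier, forcing $I=0$ and $\phi=0$.

It is also smooth at each point of $P'$. There, choose a constant $v'\in\mathbb H^m$ such that $\phi_0=\phi-Xv'$ has no pole. Then $\phi_0$ vanishes at the point. So $I_0=I-\Omega v'$ has the smooth differential $X^*\theta\phi_0$, and $\tilde\phi=\phi_0-\chi I_0$ is smooth.

Let $\widehat C$ be the closure of $C_P$ in $\operatorname{Hom}(\Gamma,\mathbb C^*)$. We have shown that restriction to $\ell\Gamma$ maps all but finitely many points of $\widehat C$ into $\operatorname{Spec}(U)$, and hence all of them. This map is proper, so it lifts to a finite holomorphic map of $\widehat C$ onto a component $\Sigma'$ of the spectral curve.

If two multipliers have the same restriction, their values of $\alpha$ differ by an element of $\Gamma/\ell$. Since $\alpha$ is a local coordinate at the only puncture of $\widehat C$, the map is injective near that puncture. So it has degree one.

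Thus $\Sigma'\cong\widehat C$ is a non-KdV curve of genus $g$ with one puncture. By (S2), the spectral curve is the disjoint union of $\Sigma'$ and its conjugate.

### 7.4 The Laplace length

By Theorem B, $N=N(f)$ is finite. Work on a small disc that avoids $P'$ and the zeros of $\Delta_N[\kappa]$. Let $R$ be the operator of Lemma 4 for the potential $\bar\kappa$, and put $Q\psi=R\big((S\psi)_2\big)$. Then $\partial Q\psi=0$ for every solution $\psi$ with potential $U$. Since $Q$ involves only $\bar\partial$-derivatives, it is linear over holomorphic functions.

By (13), the solutions $\tilde\phi$ have the form
$$\tilde\phi=(\phi,0)-\sum_{i=1}^{2m}\chi^i\int s_i\phi\,dz,\qquad\chi^{2l-1}=\chi_l\mathbf k,\quad\chi^{2l}=-\chi_l\mathbf i .$$
The $\chi^i$ span $\chi\mathbb H^m$ over $\mathbb C$. With $Q_0=Q(1,0)$, the equation $\partial Q\tilde\phi=0$ reads
$$Q_0\,\phi'+\Big(\partial Q_0-\sum_is_i\,Q\chi^i\Big)\phi=0 .$$
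This holds for every holomorphic $\phi$. So $Q_0=0$ and $\sum_i s_i\,Q\chi^i=0$. The $Q\chi^i$ are antiholomorphic, and the Wronskian of the $s_i$ is not identically zero. Applying $\partial$ repeatedly therefore gives $Q\chi^i=0$ for all $i$.

The space $\chi\mathbb H^m$ has complex dimension $2m$ on the disc. Indeed, if $\chi v'\equiv0$ there, then $v''=\Omega^{-1}v'$ is constant and $Xv''\equiv0$. Linear independence of the $s_i$ gives $v''=0$, and so $v'=0$.

The kernel of $S$ on solutions is $\psi^0\mathbb H$. So $S(\chi\mathbb H^m)$ is a $J$-invariant space of dimension $2m-2$, consisting of solutions for $\bar\kappa$ with $R\psi_2=0$. By $J$-invariance they also satisfy $R\bar\psi_1=0$. Lemma 4 gives $2m-2\le2N$. This completes the proof of Theorem C. ∎
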